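# A universal moment map and the leaves of quasi-Poisson reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ševera's central reduction theorem describes symplectic leaves of the quotient of a split-symplectic quasi-Poisson manifold by a Lagrangian subalgebra. Other reduction theorems start from a given moment map. We determine all leaves, and their dimensions, for the quotient of an arbitrary quasi-Poisson manifold by an arbitrary coisotropic subalgebra. No non-degeneracy, transversality or moment map is assumed. The tool is a canonical moment map on each big leaf, through which every other moment map factors. We compute it for compact semisimple Lie algebras, and for moduli spaces of flat connections with an arbitrary invariant tensor.

## 1. Introduction

### 1.1 The problem and previous results

Let $\mathfrak g$ be a real Lie algebra and let $t\in(S^2\mathfrak g)^{\mathfrak g}$, viewed also as a map $\mathfrak g^*\to\mathfrak g$. Let $(M,\rho,\pi)$ be a $\mathfrak g$-quasi-Poisson manifold, and put $\sigma=\pi+\frac12\rho^{\otimes2}(t)$. The *big leaves* of $M$ are the leaves of $\rho(\mathfrak g)+\operatorname{im}\pi$.

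We write $^\circ$ for annihilators. Let $\mathfrak c\subset\mathfrak g$ be a coisotropic subalgebra, so that $t\mathfrak c^\circ\subset\mathfrak c$. Let $\mathfrak h$ be an ideal of $\mathfrak c$ containing $t\mathfrak c^\circ$. We say that $M/\mathfrak h$ is a manifold if the $\mathfrak h$-orbits are the fibres of a surjective submersion. It is then $\mathfrak c/\mathfrak h$-quasi-Poisson [Š, Prop. 4]. In particular, $M/\mathfrak c$ is Poisson.

Ševera asks for the symplectic leaves of $M/\mathfrak c$. His answer uses a *central pair*: equivariant maps $\mu_L:M\to N_L$ and $\mu_R:M\to N_R$ to $\mathfrak g$-manifolds with coisotropic stabilizers, whose differentials kill all vectors $\sigma(\cdot,\alpha)$ and $\sigma(\alpha,\cdot)$ respectively. For $\mathfrak c$-orbits $\mathcal O_L,\mathcal O_R$, he proves [Š, Thm. 2] that the components of
$$\big(\mu_L^{-1}(\mathcal O_L)\cap\mu_R^{-1}(\mathcal O_R)\big)/\mathfrak c$$
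are symplectic leaves, under five hypotheses:

1. $t$ is non-degenerate;
2. $M$ has a single big leaf;
3. the actions on $N_L,N_R$ are transitive with Lagrangian stabilizers;
4. $\mathfrak c$ is Lagrangian;
5. $(\mu_L,\mu_R)$ is transverse to $\mathcal O_L\times\mathcal O_R$.

His Theorem 4 is the analogue for $M/\mathfrak h$ with $\mathfrak h=t\mathfrak c^\circ$.

The other general results take a moment map as input. Alekseev and Kosmann-Schwarzbach [AK] treat $D/G$-valued moment maps. Li-Bland and Ševera [LŠ2, Thm. 1.1] obtain symplectic quotients from exact moment maps, whose targets have Lagrangian stabilizers. Meinrenken and Tawfik [MT] develop the theory of these targets, and Bălibanu and Mayrand [BM] extend reduction to strong Dirac maps.

Leaves and ranks are also known for large classes of Poisson structures defined by $r$-matrices [LY, LM]. For quotients without moment maps, Álvarez [Á1] studies integrability.

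We remove all five hypotheses without assuming a moment map. Example 8.1 shows that a moment map with Lagrangian stabilizers need not exist, even on a compact big leaf for $\mathfrak{sl}_2(\mathbb R)$.

### 1.2 Setting

Manifolds are smooth and second countable. Lie algebra actions are homomorphisms, and a left group action on $N$ has generators $z_N(n)=\frac{d}{d\tau}\big|_0\exp(-\tau z)n$.

We work with any Manin pair. Thus $\mathfrak d$ is a Lie algebra with an invariant non-degenerate symmetric pairing, and $\mathfrak g=\mathfrak g^\perp$ is a subalgebra. The symbol $\perp$ always refers to $\mathfrak d$. Fix a Lagrangian complement of $\mathfrak g$, identified with $\mathfrak g^*$, and a connected Lie group $D$ with Lie algebra $\mathfrak d$.

For a $\mathfrak g$-action $\rho$ and a bivector field $\pi$ on $M$, put $\{f,g\}=\pi(df,dg)$ and $\xi_f=\rho^*df:M\to\mathfrak g^*$. Then $M$ is *quasi-Poisson* [AK] if, for all $u\in\mathfrak g$,
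$$\rho(u)\{f,g\}-\{\rho(u)f,g\}-\{f,\rho(u)g\}=-\langle u,[\xi_f,\xi_g]\rangle,\tag{1}$$
$$\{f,\{g,h\}\}+\text{cyclic}=\langle[\xi_f,\xi_g],\xi_h\rangle.\tag{2}$$
We do not assume that $\rho$ integrates to a group action.

The setting of §1.1 is the case where $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$ has brackets
$$[u,\xi]=\operatorname{ad}_u^*\xi,\qquad[\xi,\eta]=\tfrac14[t\xi,t\eta].$$
In that case there are two homomorphisms $\mathfrak d\to\mathfrak g$,
$$p_L(u+\xi)=u-\tfrac12t\xi,\qquad p_R(u+\xi)=u+\tfrac12t\xi,$$
and $(\ker p_L)^\perp=\ker p_R$. If $t$ is non-degenerate, $(p_L,p_R)$ identifies $\mathfrak d$ with $\bar{\mathfrak g}\oplus\mathfrak g$, where the bar negates the pairing.

For any Manin pair, put $\pi^\sharp\alpha=\pi(\cdot,\alpha)$ and $A=\mathfrak g\oplus T^*M$. Define
$$a(u,\alpha)=\rho(u)+\pi^\sharp\alpha\in TM,\qquad s(u,\alpha)=u+\rho^*\alpha\in\mathfrak d,\qquad\mathfrak l_y=s(\ker a_y).$$
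The big leaves are the leaves of $\operatorname{im}a$. They are quasi-Poisson submanifolds.

A smooth map $\Phi$ to a $\mathfrak d$-manifold $N$ is a *moment map* if
$$\Phi_*a(e)=(se)_N\qquad\text{for all }e\in A.\tag{3}$$
This is the usual condition [Š, §6]. It implies that $\mathfrak l_y$ is contained in the stabilizer of $\Phi(y)$.

### 1.3 Results

**Theorem A (universal moment map).** *Let $Y$ be a big leaf of a quasi-Poisson manifold for any Manin pair, and let $x\in Y$. There are a canonical Lie subgroup $\Lambda\subset D$, possibly disconnected and non-closed, and a canonical map*
$$\mu=\mu_Y:Y\to D/\Lambda,\qquad\mu(x)=\Lambda,$$
*which locally lifts to smooth maps into $D$, with the following properties.*

1. *$\Lambda$ has countably many components. Its Lie algebra is $\mathfrak l_x$, which is Lagrangian. If $\mu(y)=d\Lambda$, then $\mathfrak l_y=\operatorname{Ad}_d\mathfrak l_x$.*
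2. *For every $D$-manifold $N$, the moment maps $Y\to N$ are exactly the maps $y\mapsto\mu(y)\cdot n$ with $n\in N$ fixed by $\Lambda$.*
3. *$Y$ has a moment map to a $D$-manifold with Lagrangian stabilizers if and only if $\Lambda$ is closed.*

The main result is the following. We write $\mathfrak h_y=\mathfrak h\cap\ker\rho_y$.

**Theorem B (leaves of reductions).** *Let $t,M,\mathfrak c,\mathfrak h$ be arbitrary as in §1.1. Then $\mathfrak q=\mathfrak c\oplus\mathfrak h^\circ$ is a subalgebra of $\mathfrak d$. Let $Q\subset D$ be its connected subgroup. Let $Y$ run over the big leaves of $M$, and let $\mathcal O$ run over the $Q$-orbits in the target of $\mu_Y$.*

*(a) Let $U\subset M$ be open, with $U/\mathfrak h$ a manifold. The big leaves of $U/\mathfrak h$ are exactly the images of the path components of the sets $U\cap\mu_Y^{-1}(\mathcal O)\subset Y$. For $\mathfrak h=\mathfrak c$ these are the symplectic leaves. The leaf through $[y]$ has codimension*
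$$\operatorname{codim}Y+\dim\big((\mathfrak h\oplus\mathfrak c^\circ)\cap\mathfrak l_y\big)-\dim\mathfrak h_y.\tag{4}$$

*(b) Let $\mathfrak h=\mathfrak c$, and suppose that $\rho|_{\mathfrak c}$ integrates to a proper action of a connected group $C$. For each orbit type stratum $S\subset M$, the symplectic leaves of $S/C$ are exactly the images of the smooth path components of the sets $S\cap\mu_Y^{-1}(\mathcal O)$.*

A *smooth path component* is a class of points joined by piecewise smooth paths.

In §5 we recover Ševera's descriptions of leaves without transversality. We also decide exactly when his reduction is symplectic, and we find the big leaves of any fusion product.

The remaining two theorems compute $\mu$.

**Theorem C.** *Let $\mathfrak g$ be semisimple and $t$ non-degenerate. A big leaf $Y$ has a group-valued moment map $\Phi:Y\to\operatorname{Aut}(\mathfrak g,t)$ if and only if $\sigma$ is non-degenerate on $Y$. This map is unique, and is given by*
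$$\Phi(y)v=v-t\rho^*\alpha_v,\qquad\text{where }\alpha_v\in T_y^*Y\text{ solves }\sigma(\alpha_v,\cdot)=\rho_y(v).$$
*If $t$ is definite, the condition always holds.*

Thus, for compact semisimple $\mathfrak g$ with definite $t$, every non-degenerate quasi-Poisson manifold has a possibly twisted group-valued moment map. For untwisted moment maps, the "only if" part is in [LŠ1].

For moduli spaces, let $G$ be a connected group with Lie algebra $\mathfrak g$, and let $t$ be arbitrary. Let $J$ be the simply connected group of the ideal $\mathfrak j=\ker p_L$, and take $D=J\rtimes G$. Both $p_L$ and $p_R$ integrate to homomorphisms $D\to G$.

Let $\Sigma$ be a compact connected oriented surface with boundary. Let $V\subset\partial\Sigma$ be a finite set meeting every boundary circle. Give $M(G)=\operatorname{Hom}(\Pi_1(\Sigma,V),G)$ the quasi-Poisson structure of [Š, §5]. For $v\in V$, let $\operatorname{hol}_v$ be the holonomy along the boundary arc starting at $v$, and put $\operatorname{hol}=(\operatorname{hol}_v)_{v\in V}$.

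**Theorem D.** *Fix $f_0\in M(G)$ and put $F=\{\hat f\in M(D):p_L\hat f=f_0\}$. The big leaf through $f_0$ is $G^V\cdot p_R(F)$. Its universal moment map is*
$$\mu(g\cdot p_R\hat f)=g\operatorname{hol}(\hat f)^{-1}\operatorname{hol}(f_0)\,\Lambda\qquad(g\in G^V,\ \hat f\in F).$$
*The group $\Lambda\subset D^V$ consists of the elements $g\operatorname{hol}(\hat f)^{-1}\operatorname{hol}(f_0)$ with $g\cdot p_R\hat f=f_0$.*

Together with Theorem B, this gives the leaves of reduced moduli spaces for every $t$. The leaf theorems [Š, Thms. 8, 9] require $t$ to be non-degenerate. For degenerate $t$, the $G$-valued boundary holonomies do not determine the leaves (Example 8.3).

### 1.4 Sources of the method

The Lie algebroid $A$ and the morphism $s$ are due to Lu [Lu2] and Bursztyn–Crainic [BC]. Integrations of $s$ and the group $J\rtimes G$ appear in [Á2]. Moment maps with values in $J$ are proposed in [LŠ1]. For homogeneous spaces and for Poisson actions, the subalgebras $\mathfrak l_y$ go back to [Dr, Lu2, EL, KM].

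The construction of $\mu$ is a Cartan development, in the spirit of [Bl]. It extends the holonomy construction of Condevaux–Dazord–Molino [CDM] and Lu's existence theorem on simply connected symplectic manifolds [Lu1].

To my knowledge, Theorems A–D are new in the stated generality.

## 2. Three lemmas

We use the Hermann–Stefan theorem [He, St] in the following form. A locally finitely generated module of vector fields that is closed under brackets defines a singular foliation. Its leaves are the orbits of any generating family. They are second countable, and they are *initial*: a smooth map with values in a leaf is smooth as a map into that leaf. Around a point of a $k$-dimensional leaf there is a chart $B\times W$, with $B$ a $k$-ball, in which each slice $B\times\{w\}$ lies in a leaf.

**Lemma 1.** *In a singular foliation:*

*(a) A smooth path that is tangent to the leaves, and along which the leaf dimension is constant, lies in one leaf.*

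*(b) A continuous path in a countable union of leaves of equal dimension lies in one leaf. If the path is smooth, it is tangent to that leaf.*

*Proof.* Work in a chart as above, around a point of the path. In a $k$-dimensional leaf the slices are open. In (a), the path is therefore tangent to the slices, so its $W$-coordinate is constant. In (b), each of the leaves contains only countably many slices. The $W$-coordinate is then continuous with countably many values, hence constant. ∎

For a subspace $\mathfrak q\subset\mathfrak d$, put $\mathcal D^{\mathfrak q}=a(s^{-1}\mathfrak q)$. Write $\mathfrak g_y=\ker\rho_y$.

**Lemma 2.** *The subspace $\mathfrak l_y$ is Lagrangian, and $(\operatorname{im}s_y)^\perp=\mathfrak g_y$. For $e\in A_y$,*
$$a(e)\in\mathcal D_y^{\mathfrak q}\iff s(e)\in\mathfrak q+\mathfrak l_y.\tag{5}$$
*Moreover,*
$$\dim\operatorname{im}a_y-\dim\mathcal D_y^{\mathfrak q}=\dim(\mathfrak q^\perp\cap\mathfrak l_y)-\dim(\mathfrak q^\perp\cap\mathfrak g_y).\tag{6}$$

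*Proof.* For $e=(u,\alpha)$ we have $\langle se,se\rangle=2\alpha(\rho u)=2\alpha(ae)$. So $\mathfrak l_y$ is isotropic. Next,
$$\ker a\cap\ker s=\{(0,\alpha):\rho^*\alpha=0,\ \pi^\sharp\alpha=0\}\cong(\operatorname{im}a)^\circ.$$
With $m=\dim M$ and $r=\operatorname{rank}a_y$, this gives
$$\dim\mathfrak l_y=(\dim\mathfrak g+m-r)-(m-r)=\dim\mathfrak g.$$
Hence $\mathfrak l_y$ is Lagrangian. Also $\operatorname{im}s_y=\mathfrak g\oplus\mathfrak g_y^\circ$, whose orthogonal is $\mathfrak g_y$.

Statement (5) follows from the definition of $\mathfrak l_y$. It shows that $a(e)\mapsto s(e)$ induces an isomorphism
$$\operatorname{im}a_y/\mathcal D_y^{\mathfrak q}\cong(\mathfrak q+\operatorname{im}s_y)/(\mathfrak q+\mathfrak l_y).$$
Taking orthogonals gives (6). ∎

A section $e$ of $A$ defines a vector field $\hat e=(a(e),(se)_D)$ on $M\times D$, where $D$ acts on itself by left multiplication. These vector fields satisfy
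$$[\hat e,\hat e']=\Big([ae,ae'],\ \big((ae)(se')-(ae')(se)+[se,se']\big)_D\Big).\tag{7}$$
The next lemma is known [Lu2, BC]. We include a proof to fix signs.

**Lemma 3.** *Locally, $[\hat e,\hat e']=\hat e''$ for some section $e''$ of $A$.*

*Proof.* By the Leibniz rule, it suffices to treat constants $u\in\mathfrak g$ and exact forms. Clearly $[\hat u,\hat v]=\widehat{[u,v]}$. Write $z_{\mathfrak g}$ for the $\mathfrak g$-part of $z\in\mathfrak d$. We claim that
$$[\hat u,\widehat{df}]=\widehat{d(\rho(u)f)}+\widehat{[u,\xi_f]_{\mathfrak g}},\qquad
[\widehat{df},\widehat{dg}]=\widehat{d\{g,f\}}+\widehat{[\xi_f,\xi_g]_{\mathfrak g}}.$$
Put $X_f=a(df)=\{\cdot,f\}$. The $M$-components of the two claims read
$$[\rho(u),X_f]g=\{g,\rho(u)f\}+\langle[u,\xi_f],\xi_g\rangle,$$
$$[X_f,X_g]h=\{h,\{g,f\}\}+\langle[\xi_f,\xi_g],\xi_h\rangle.$$
These are (1) and (2).

In the $\mathfrak d$-components, the $\mathfrak g$-parts agree by (7). To compare the $\mathfrak g^*$-parts, pair with $v\in\mathfrak g$. The required identities are
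$$\rho(u)\rho(v)f-\rho([u,v])f=\rho(v)\rho(u)f,$$
$$\{\rho(v)g,f\}+\{g,\rho(v)f\}-\langle v,[\xi_g,\xi_f]\rangle=\rho(v)\{g,f\}.$$
The first holds because $\rho$ is an action. The second is (1). ∎

## 3. Proof of Theorem A

By Lemma 3, the vector fields $\hat e$ define a singular foliation of $M\times D$. Right translations by $D$ preserve each $\hat e$, so they permute the leaves. Let $P$ be the leaf through $(x,1)$.

An integral curve $\gamma$ of $a(e)$ lifts to an integral curve of $\hat e$ on its whole interval of definition. Indeed, the lift solves
$$\dot d\,d^{-1}=-s(e)(\gamma(\tau)),\tag{8}$$
and such an equation on a Lie group has global solutions. Hence $P$ projects onto $Y$. The projection is a submersion, since it sends $\hat e$ to $a(e)$.

Put
$$\Lambda=\{d:(x,d)\in P\}=\{d:Pd=P\}.$$
This is a subgroup of $D$. If $(y,d)$ and $(y,d')$ lie in $P$, then $Pd^{-1}d'$ meets $P$, so $d^{-1}d'\in\Lambda$. The fibre of $P$ over $y$ is therefore a coset $d\Lambda$. We define $\mu(y)$ to be this coset. Local sections of $P\to Y$ give smooth local lifts of $\mu$.

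**Part 1.** The fibres are embedded submanifolds of $P$. So they are second countable initial submanifolds of $D$. It follows that the group operations of $\Lambda$ are smooth and that $\Lambda$ has countably many components. It also follows that left translation by $d\in\mu(y)$ is a diffeomorphism from $\Lambda$ onto the fibre over $y$.

The tangent space of that fibre at $d$ consists of the vectors $\hat e$ with $a(e)=0$. It is thus the right translate $\mathfrak l_y\,d$. Hence $\operatorname{Lie}\Lambda=\mathfrak l_x$ and $\mathfrak l_y=\operatorname{Ad}_d\mathfrak l_x$. These subalgebras are Lagrangian by Lemma 2.

**Part 2.** Given a smooth map $\Phi:Y\to N$, define $\Psi:P\to N$ by $\Psi(y,d)=d^{-1}\Phi(y)$. Then
$$\Psi_*\hat e=(d^{-1})_*\big(\Phi_*a(e)-(se)_N\big).$$
Since $P$ is connected, $\Phi$ is a moment map exactly when $\Psi$ is constant. If $\Psi\equiv n$, then $\Lambda$ fixes $n=\Phi(x)$, and $\Phi(y)=\mu(y)n$.

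Conversely, suppose that $\Lambda$ fixes $n$. Then $y\mapsto\mu(y)n$ is well defined, and it is smooth because $\mu$ has smooth local lifts. For this map $\Psi\equiv n$.

**Part 3.** If $\Lambda$ is closed, apply Part 2 to $N=D/\Lambda$. Conversely, suppose that $\Lambda$ fixes a point whose stabilizer $K$ has Lagrangian Lie algebra. Then $\Lambda\subset K$ and the two groups have the same dimension. So $\Lambda$ is open in $K$, and therefore closed in $D$. ∎

## 4. Leaves

We begin with an arbitrary Manin pair and an arbitrary subalgebra $\mathfrak q\subset\mathfrak d$. Let $Q$ be its connected subgroup. Fix a big leaf $Y$, and let $\mathcal O$ denote a $Q$-orbit in $D/\Lambda$.

**Lemma 4.** *(a) If $s(e)$ takes values in $\mathfrak q$, then each integral curve of $a(e)$ in $Y$ lies in one set $\mu^{-1}(\mathcal O)$.*

*(b) A smooth path $\gamma$ in $\mu^{-1}(\mathcal O)$ is tangent to $\mathcal D^{\mathfrak q}$, and $\dim(\mathfrak q^\perp\cap\mathfrak l_{\gamma(\tau)})$ is constant along it.*

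*Proof.* (a) The solution of (8) has the form $q(\tau)d(0)$ with $q(\tau)\in Q$.

(b) Lift $\gamma$ locally to a smooth path $(\gamma,d)$ in $P$. Then $d(\tau)$ lies in the double coset $Qd(0)\Lambda$. Let $\Lambda_0$ be the identity component of $\Lambda$. The double coset is a countable union of $(Q\times\Lambda_0)$-orbits. These are right translates of each other, so they have equal dimension. Lemma 1(b) gives
$$\dot d\,d^{-1}\in\mathfrak q+\operatorname{Ad}_d\mathfrak l_x=\mathfrak q+\mathfrak l_{\gamma(\tau)}.$$
Write $(\dot\gamma,\dot d)=\hat e$ with $e\in A_{\gamma(\tau)}$. Then $s(e)=-\dot d\,d^{-1}$, so $\dot\gamma\in\mathcal D^{\mathfrak q}$ by (5).

Finally, the subalgebras $\mathfrak l_{\gamma(\tau)}$ are $Q$-conjugate, and $Q$ preserves $\mathfrak q^\perp$. ∎

**Theorem 5.** *Let $U\subset Y$ be an open set on which $\dim(\mathfrak q^\perp\cap\mathfrak g_y)$ is constant. Then $\mathcal D^{\mathfrak q}$ defines a singular foliation of $U$. Its leaves are exactly the path components of the sets $U\cap\mu^{-1}(\mathcal O)$. Each such set has countably many path components, and their codimension in $Y$ is given by (6).*

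*Proof.* By Lemma 2, $(\mathfrak q+\operatorname{im}s_y)^\perp=\mathfrak q^\perp\cap\mathfrak g_y$. So $\mathfrak q+\operatorname{im}s_y$ has constant dimension on $U$, and $s^{-1}\mathfrak q$ is a vector subbundle of $A|_U$.

Let $e,e'$ be sections of this subbundle. By (7), the section $e''$ of Lemma 3 again satisfies $s(e'')\in\mathfrak q$. The Hermann–Stefan theorem therefore applies to $\mathcal D^{\mathfrak q}$.

By Lemma 4(a), each leaf lies in one set $U\cap\mu^{-1}(\mathcal O)$. By Lemma 4(b) and (6), a smooth path in this set is tangent to $\mathcal D^{\mathfrak q}$, and the rank of $\mathcal D^{\mathfrak q}$ is constant along it. By Lemma 1(a), the path lies in one leaf. So the leaves are the smooth path components.

It remains to count these components and to treat continuous paths. Consider the map
$$Q\times P|_U\to D,\qquad(q,y,d)\mapsto qd.$$
The image of its differential is a translate of $\mathfrak q+\operatorname{im}s_y$, so it has constant rank. Its fibre over $d_0$ is therefore a manifold with countably many components. This fibre projects onto $U\cap\mu^{-1}(\mathcal O)$, where $\mathcal O$ is the orbit of $d_0\Lambda$.

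Hence $U\cap\mu^{-1}(\mathcal O)$ is a countable union of leaves. On this set all the $\mathfrak l_y$ are $Q$-conjugate, so the leaves have equal dimension by (6). By Lemma 1(b), they are its path components. ∎

### Proof of Theorem B(a)

Since $[\mathfrak c,\mathfrak h]\subset\mathfrak h$, we have $[\mathfrak c,\mathfrak h^\circ]\subset\mathfrak h^\circ$. Since $t\mathfrak c^\circ\subset\mathfrak h$ and $t$ is symmetric, we have $t\mathfrak h^\circ\subset\mathfrak c$. Hence $[\mathfrak h^\circ,\mathfrak h^\circ]\subset\mathfrak c$, and $\mathfrak q=\mathfrak c\oplus\mathfrak h^\circ$ is a subalgebra.

We have $\mathfrak q^\perp=\mathfrak h\oplus\mathfrak c^\circ$, so $\mathfrak q^\perp\cap\mathfrak g_y=\mathfrak h_y$. This has constant dimension on $U$, because $U/\mathfrak h$ is a manifold. Moreover,
$$\mathcal D_y^{\mathfrak q}=\rho_y(\mathfrak c)+\pi^\sharp\big((\rho_y\mathfrak h)^\circ\big).\tag{9}$$
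This is the preimage of the tangent space to the big leaf of $U/\mathfrak h$ through $[y]$.

The quotient map is a submersion with connected fibres. So the leaves of $\mathcal D^{\mathfrak q}$ are the preimages of the big leaves. Now apply Theorem 5 to each $U\cap Y$. Formula (4) follows from (6). ∎

The argument also works for any Manin pair, with $\mathfrak h=\mathfrak c$, whenever $\mathfrak c\oplus\mathfrak c^\circ$ is a subalgebra. In that case (1) and (2) make $U/\mathfrak c$ Poisson.

### Proof of Theorem B(b)

We use the following standard consequences of the slice theorem [OR]. The quotient $S/C$ is a manifold, and its functions extend locally to invariant functions on $M$. If $y\in S$ has stabilizer $K$, then $K$ is compact and
$$T_yS=\rho_y\mathfrak c+(T_yM)^K.$$
The differentials at $y$ of invariant functions fill $((\rho_y\mathfrak c)^\circ)^K$.

For invariant $f$, the vector field $X_f$ is invariant, and hence tangent to $S$. So $S/C$ is Poisson. The preimage of its symplectic foliation has tangent spaces
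$$\Delta_y=\rho_y\mathfrak c+\pi^\sharp\big(((\rho_y\mathfrak c)^\circ)^K\big).$$
Averaging (9) over $K$ gives
$$\Delta_y=\rho_y\mathfrak c+(\mathcal D_y^{\mathfrak q})^K=\mathcal D_y^{\mathfrak q}\cap T_yS.\tag{10}$$

The foliation $\Delta$ is generated by $\rho(\mathfrak c)$ and the $X_f$ with $f$ invariant. All of these have the form $a(e)$ with $s(e)\in\mathfrak q$. By Lemma 4(a), each leaf lies in one set $S\cap\mu_Y^{-1}(\mathcal O)$.

Conversely, let $\gamma$ be a smooth path in such a set. It is tangent to $\Delta$ by Lemma 4(b) and (10). The rank of $\mathcal D^{\mathfrak q}$ is constant along it by Lemma 4(b) and (6).

Locally write $\gamma(\tau)=c(\tau)\gamma_0(\tau)$ with $c(\tau)\in C$, where $\gamma_0$ has constant stabilizer $K$. The distribution (9) is $C$-invariant. So the spaces $\mathcal D^{\mathfrak q}_{\gamma_0(\tau)}/\rho_{\gamma_0(\tau)}\mathfrak c$ form a continuous family of $K$-modules. Since $K$ is compact, their invariant subspaces have constant dimension. By (10), $\Delta$ has constant rank along $\gamma$. Lemma 1(a) shows that $\gamma$ lies in one leaf. ∎

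## 5. Central reduction and fusion

From now on we use the setting of §1.1. For $e=(u,\alpha)$ and $z=s(e)$, the definitions give
$$a(e)=\rho(p_Lz)+\sigma(\cdot,\alpha)=\rho(p_Rz)-\sigma(\alpha,\cdot).\tag{11}$$

**Left and right leaves.** By (11), Ševera's left and right distributions are $\mathcal D^{\ker p_L}$ and $\mathcal D^{\ker p_R}$. Both kernels meet $\mathfrak g$ trivially, so Theorem 5 describes all left and right leaves. Formula (6) gives
$$\operatorname{corank}(\sigma|_Y)_y=\dim(\mathfrak l_y\cap\ker p_R).\tag{12}$$

**Ševera's Theorems 2 and 4.** Suppose that $\Phi:Y\to N$ is a moment map to a $\mathfrak d$-manifold with Lagrangian stabilizers. Then the stabilizer of $\Phi(y)$ equals $\mathfrak l_y$.

Lemma 4 holds with $\Phi$ and the $\mathfrak q$-orbits in $N$ in place of $\mu$ and $\mathcal O$. Indeed, tangency follows from (3) and (5), and the orbit through $\Phi(y)$ has dimension $\dim\mathfrak g-\dim(\mathfrak q^\perp\cap\mathfrak l_y)$. So the leaves in Theorem 5 are also the smooth path components of the $\Phi$-preimages of $\mathfrak q$-orbits.

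Now let $\mathfrak d$ act on $N_L\times N_R$ through $(p_L,p_R)$. By (11), a central pair is exactly a moment map to $N_L\times N_R$. Under hypotheses 1–3 of §1.1, the stabilizers are Lagrangian. If $\mathfrak h=t\mathfrak c^\circ$, then $(p_L,p_R)\mathfrak q=\mathfrak c\oplus\mathfrak c$, whose orbits are the products $\mathcal O_L\times\mathcal O_R$. This recovers the leaf statements of [Š, Thms. 2, 4], without transversality.

For a general central pair, [Š, Thm. 1] says that transverse central reduction gives a Poisson submanifold of $M/\mathfrak c$. Subtracting its codimension from (4) gives its corank.

**Corollary 6.** *Let $(\mu_L,\mu_R)$ be any central pair, and let $\mathfrak c$ be coisotropic with $M/\mathfrak c$ a manifold. Let $\mathcal O_L,\mathcal O_R$ be $\mathfrak c$-invariant submanifolds satisfying hypothesis 5. Then the central reduction has corank*
$$\operatorname{codim}Y+\dim\big((\mathfrak c\oplus\mathfrak c^\circ)\cap\mathfrak l_y\big)-\dim\mathfrak c_y-\operatorname{codim}\mathcal O_L-\operatorname{codim}\mathcal O_R$$
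*at $[y]$, where $Y$ is the big leaf through $y$. It is symplectic exactly when this number vanishes everywhere.*

**Corollary 7.** *Let $M_1,M_2$ be any $\mathfrak g$-quasi-Poisson manifolds, and put*
$$\mathfrak q=\{(z_1,z_2)\in\mathfrak d\oplus\mathfrak d:p_Rz_1=p_Lz_2\}.$$
*The big leaves of the fusion product $M_1\circledast M_2$ are exactly the path components of the preimages of $Q$-orbits under the maps $\mu_{Y_1}\times\mu_{Y_2}$.*

*Proof.* By its construction, the universal moment map of $Y_1\times Y_2$ is $\mu_{Y_1}\times\mu_{Y_2}$. The fused bivector field is
$$\pi_1+\pi_2+\tfrac12(\rho_2\otimes\rho_1-\rho_1\otimes\rho_2)(t).$$
With $\xi_i=\rho_i^*\alpha_i$, the map $a$ of the fusion product sends $(u,\alpha_1,\alpha_2)$ to
$$\big(a_1(u-\tfrac12t\xi_2,\alpha_1),\ a_2(u+\tfrac12t\xi_1,\alpha_2)\big).$$
The pairs $(e_1,e_2)$ occurring here are exactly those with $p_Rs(e_1)=p_Ls(e_2)$. So the image is $\mathcal D^{\mathfrak q}$.

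Since $\mathfrak q+(\mathfrak g\oplus\mathfrak g)=\mathfrak d\oplus\mathfrak d$, we have $\mathfrak q^\perp\cap(\mathfrak g\oplus\mathfrak g)=0$. Thus Theorem 5 applies. ∎

## 6. Proof of Theorem C

We may take $M=Y$. The group $\Gamma=\operatorname{Aut}(\mathfrak g,t)$ has Lie algebra $\mathfrak g$. Let $\Gamma_0$ be its identity component. Let $D=\Gamma_0\times\Gamma_0$ act on $\Gamma$ by $(g_1,g_2)\cdot\theta=g_1\theta g_2^{-1}$.

For this action, (3) says that $\Phi$ is equivariant for conjugation and that
$$\Phi_*\pi^\sharp\alpha=\tfrac12\big((t\rho^*\alpha)^L+(t\rho^*\alpha)^R\big).$$
Here the superscripts denote left and right invariant vector fields. This is the group-valued moment map condition of [AKM].

The stabilizer of $\theta$ is the Lagrangian subalgebra $\operatorname{gr}\theta=\{(\theta v,v):v\in\mathfrak g\}$. It satisfies $\operatorname{gr}(d\cdot\theta)=\operatorname{Ad}_d\operatorname{gr}\theta$.

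Suppose that $\sigma$ is non-degenerate. Let $e=(u,\alpha)$ and $v=p_Rs(e)$. By (11), $a(e)=0$ exactly when $\alpha=\alpha_v$. In that case $p_Ls(e)=v-t\rho^*\alpha_v$. Therefore $\mathfrak l_y$ is the graph of the linear map $\Phi(y)$ in the statement.

Since $\mathfrak l_y$ is a Lagrangian subalgebra, $\Phi(y)$ is an isometry and a homomorphism. So $\Phi(y)\in\Gamma$. Theorem A(1) gives $\Phi(y)=d\cdot\Phi(x)$ for every $d\in\mu(y)$. By Theorem A(2), $\Phi$ is a moment map.

Conversely, any moment map $\Phi':Y\to\Gamma$ satisfies $\mathfrak l_y=\operatorname{gr}\Phi'(y)$. This proves uniqueness. It also gives $\mathfrak l_y\cap\ker p_R=0$, so $\sigma$ is non-degenerate by (12).

If $t$ is definite, the pairing on $\ker p_R$ is definite. This subspace then meets the isotropic subspace $\mathfrak l_y$ trivially, and (12) applies again. ∎

## 7. Proof of Theorem D

Neither $\pi$ nor the bracket of $\mathfrak d^V$ depends on the signs attached to the marked points in [Š, §5.2]. So we take all signs positive.

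**The group $D$.** Put $\iota\xi=\xi+\frac12t\xi$. Then $\iota:\mathfrak g^*\to\mathfrak j$ is an isomorphism, and
$$p_R\iota=t,\qquad\langle\iota\xi,z\rangle=\xi(p_Rz).$$
Thus $\iota=t_{\mathfrak d}p_R^*$, where $t_{\mathfrak d}$ is the inverse of the pairing of $\mathfrak d$. Since $p_R$ is a homomorphism, $[z,\iota\xi]=\iota(\operatorname{ad}^*_{p_Rz}\xi)$.

The coadjoint action of $G$ therefore defines $D=J\rtimes G$, and $p_L$ integrates to the projection onto $G$. The map $p_R|_{\mathfrak j}$ integrates to a $G$-equivariant homomorphism $J\to G$, which extends to $p_R:D\to G$. The action of $D$ on $\mathfrak j$ factors through $p_R$.

**Two facts about moduli spaces.** First, for a local system $W$, the intersection pairing of [Š, §5.2] defines a map
$$\mathrm{PD}:H_1(\Sigma,V;W)\to H^1(\Sigma,V;W),$$
natural in $W$. It is an isomorphism by Poincaré duality, because the complement in $\partial\Sigma$ of the displaced marked points retracts onto $V$. By the definition of $\sigma$, we have $\sigma(\cdot,\alpha)=t_*\mathrm{PD}(\alpha)$.

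Second, consider $M(D)$ with the tensor $\sigma_D$ defined by $t_{\mathfrak d}$. Since $t_{\mathfrak d}$ is non-degenerate, boundary holonomy is a moment map ([LŠ2, Thm. 1.2], [Š, §6]). By (11), this gives
$$\operatorname{hol}_*\sigma_D(\cdot,\beta)=(t_{\mathfrak d}\rho_D^*\beta)^L.\tag{13}$$

**The leaf $P$.** Choose $n$ free generators of $\Pi_1(\Sigma,V)$, so that $M(D)\cong D^n$. Then $F\cong J^n$ is connected, and $T_{\hat f}F=H^1(\Sigma,V;\mathfrak j)$.

For a 1-form $\alpha$ on $M(G)$, put $e_\alpha=(\frac12t\rho^*\alpha,\alpha)$. Then
$$a(e_\alpha)=\sigma(\cdot,\alpha),\qquad s(e_\alpha)=\iota\rho^*\alpha.$$
Define a vector field on $M(D)$ by
$$w_\alpha(\hat f)=\sigma_D(\cdot,p_R^*\alpha)=\iota_*\mathrm{PD}(\alpha_{p_R\hat f}).\tag{14}$$
The second equality is the naturality of $\mathrm{PD}$. By (14), the $w_\alpha$ are tangent to $F$, they span $TF$, and $(p_R)_*w_\alpha=a(e_\alpha)$. By (13) and the equivariance of $p_R$, we have $\operatorname{hol}_*w_\alpha=(se_\alpha)^L$. Consequently the map
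$$\kappa:F\to M(G)\times D^V,\qquad\kappa(\hat f)=\big(p_R\hat f,\ \operatorname{hol}(\hat f)^{-1}\operatorname{hol}(f_0)\big)$$
relates $w_\alpha$ to $\hat e_\alpha$.

Let $P$ be the leaf of §3 through $(f_0,1)=\kappa(f_0)$. Since $F$ is a single orbit of the $w_\alpha$, we get $\kappa(F)\subset P$. The flows of the $\hat u$, for $u\in\mathfrak g^V$, generate the diagonal action of $G^V$. Hence $G^V\kappa(F)\subset P$.

For the reverse inclusion, note that in the right trivialization of $TD^n$ the vector (14) depends only on $p_R\hat f$. So an integral curve of $a(e_\alpha)$ starting at $p_R\hat f$ lifts, on its whole interval, to an integral curve of $w_\alpha$ starting at $\hat f$. Indeed, the lift solves an equation of the form (8) in $D^n$. Thus $\kappa(F)$ is invariant under the flows of all $\hat e_\alpha$.

The family $\{\hat e_\alpha\}$ is $G^V$-invariant. So $G^V\kappa(F)$ is invariant under the flows of all $\hat e_\alpha$ and $\hat u$. These generate the foliation, and therefore $P=G^V\kappa(F)$. The theorem now follows from the definitions of $\Lambda$ and $\mu$. ∎

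In particular, the set $\mu^{-1}(\mathcal O)$ through $f_0$ in Theorem B is
$$\big\{g\cdot p_R\hat f:\ g\in G^V,\ \hat f\in F,\ g\operatorname{hol}(\hat f)^{-1}\operatorname{hol}(f_0)\in Q\big\}.$$
For the Goldman bracket, $\mathfrak c=\mathfrak g^V$ and $Q=G^V$. Since $J\cap G=1$, the condition becomes $\operatorname{hol}(\hat f)=\operatorname{hol}(f_0)$.

Boundary circles without marked points are also covered. One adds a marked point and includes its copy of $\mathfrak g$ in $\mathfrak h$ and $\mathfrak c$, as in [Š, §5.5].

## 8. Examples

**8.1. A compact big leaf with no Lagrangian moment map target.** Let $G=SL_2(\mathbb R)$, with non-degenerate $t$ and standard basis $\mathsf E,\mathsf H,\mathsf F$ of $\mathfrak g$. On $T^4=\mathbb R^4/\mathbb Z^4$ put
$$\omega=dx_1\wedge\beta+dx_3\wedge dx_4,\qquad\beta=dx_2+\sqrt2\,dx_3.$$
Let the connected upper triangular group $B$ act on $T^4$, with $\mathsf E$ acting trivially and $\exp(\tau\mathsf H)$ translating $x_1$ by $\tau$. Give $Y=G\times_BT^4$ the fibrewise Poisson structure defined by $\omega$.

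The $G$-orbits have dimension two, so the right side of (2) vanishes. Thus $Y$ is a compact quasi-Poisson manifold with one big leaf. The quotient $Y/\mathfrak g$ is $T^3$, whose symplectic leaves are the dense leaves of $\ker\beta$.

For a vector $v$ tangent to the fibre $T^4$, choose $\alpha$ with $\pi^\sharp\alpha=v$ and $\alpha(\rho\mathsf F)=0$. Then $s(0,\alpha)=\pm\beta(v)\mathsf H^*$, with a fixed sign. So every moment map $\Phi:Y\to N$ satisfies $\Phi_*v=\pm\beta(v)\mathsf H^*_N$.

Following the $x_2$- and $x_3$-circles through a point $x\in T^4$, we find that the integral curve of $\mathsf H^*_N$ through $\Phi(x)$ has periods $1$ and $\sqrt2$. It is therefore constant, so $\mathsf H^*$ lies in the stabilizer of $\Phi(x)$.

On the other hand, $\mathsf H^*\notin\mathfrak l_x$. Indeed, $s(u,\alpha)=\mathsf H^*$ forces $u=0$ and $\alpha(\partial_{x_1})\ne0$, whence $a(u,\alpha)\ne0$. So the stabilizer of $\Phi(x)$ strictly contains $\mathfrak l_x$ and cannot be Lagrangian. Thus $Y$ has no exact moment map and no split-symplectic central pair, and $\Lambda$ is not closed. Theorem B still applies.

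**8.2. One must work leaf by leaf.** Let $\mathfrak{so}(3)$ act on $\mathbb R^3$, with $t$ definite and $\pi=0$. This is quasi-Poisson because the orbits have dimension at most two. The big leaves are the spheres and the origin.

By Theorem C, $\Phi(y)$ is the half-turn about the axis $\mathbb Ry$ for $y\ne0$, while $\Phi(0)=1$. So $y\mapsto\mathfrak l_y$ is discontinuous at the origin. No neighbourhood of the origin has a moment map with Lagrangian stabilizers.

**8.3. A Casimir invisible to centers and boundary holonomies.** Let $G=SO(2)\ltimes\mathbb R^2$, and let $t\in S^2\mathbb R^2$ be the Euclidean tensor. Then $J$ is the Heisenberg group. Let $\Sigma$ have positive genus, one boundary circle and one marked point, and let $f_0$ be trivial.

By Theorem D, the big leaf is
$$Y=\operatorname{Hom}(\pi_1\Sigma,\mathbb R^2)=H^1(\Sigma;\mathbb R)^2,$$
and $\Lambda=G$. On $Y$ the boundary holonomy is trivial. Also $\sigma$ is non-degenerate, so all left and right central functions on $Y$ are constant.

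However, a Heisenberg lift of $(\eta_1,\eta_2)\in Y$ has central boundary holonomy, given up to sign by the intersection number $\eta_1\cdot\eta_2$. So $\mu$ records this number. By Theorem B, the symplectic leaves of $(Y\setminus0)/G$ are the components of its level sets.
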